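# Surpassing the two-arm limit with a spatially correlated lattice interferometer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice atom interferometers hold matter waves for many seconds, but dephasing limits the useful separation of their two arms. A recent experiment observed interference among many lattice sites, leaving open whether such correlations can improve precision. Here we show theoretically that they can. For any smooth law of independent dephasing, the multipath limit carries at least twice the Fisher information of the best unentangled two-arm interferometer, and it exceeds that of every entangled one. The factor of two is sharp. For the exponential contrast decay seen in experiments, one additional Raman pulse gives a gain of 1.55, already beyond the reach of two-arm entanglement. Longer pulse trains approach 2.99, and velocity-resolved detection approaches the ultimate gain of 3.69. We also determine the exact leading cost of a finite coherent region, with and without entanglement.

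---

Holding atoms in an optical lattice frees an interferometer from the time limit of free fall [1]. Two-arm devices have kept spatial coherence for 70 s [2] and now operate with Bose-Einstein condensates [3]. Spin squeezing has been proposed as their next improvement [4]. However, their contrast falls exponentially with the arm separation [2,3], so a wider separation eventually lowers the sensitivity. Peng *et al.* [5] loaded coherent matter waves into a Ramsey-Bordé lattice interferometer and observed multiple contrast peaks, both between the arms and within one arm ("intraference"). They proposed these correlations as a route to higher precision, but did not establish a gain.

Multiple paths are known to sharpen fringes [6], and they underlie Bloch-oscillation gravimetry [7] and multiwell sensitivity bounds [8]. In a more general setting, Huang, Lami and Wilde [9] reduced estimation under dephasing to classical statistics for probes of unlimited size. Knysh, Chen and Durkin [10] found the finite-size correction for a single probe under Gaussian noise. The noise inferred in the longest-lived lattice interferometer, however, is Lorentzian [2].

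Here we obtain three results beyond these works. First, we prove a sharp universal gap between multipath and two-arm interferometry. Second, we show that the readout of Ref. [5] cannot exploit this gap at any integer lattice displacement, and we construct Raman sequences that do so with population counting alone. Third, we find the leading finite-size correction for every smooth noise law, including arbitrarily entangled atoms. The work is analytical, and all derivations are given in Methods.

## Atom Interferometer

We consider $N$ noninteracting atoms of mass $m$, held for a time $\tau$ in a vertical lattice of spacing $d$ without tunneling. No control is applied during the hold. Site $j$ acquires the phase $j(\theta+\varepsilon)$, where $\theta=mgd\tau/\hbar$ is the signal.

The noise $\varepsilon$ is unobserved and independent from atom to atom. Its density $f$ on the circle is taken to be smooth, positive and nonuniform. Angle brackets denote averages over $f$. A single-atom state evolves as

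$$
\rho_{jk}\to e^{i(j-k)\theta}c_{j-k}\,\rho_{jk},\qquad c_n=\langle e^{in\varepsilon}\rangle . \tag{1}
$$

Thus $|c_n|$ is the contrast of an ideal two-arm interferometer with separation $nd$. Our main example is the exponential law

$$
c_n=e^{-|n|d/\ell}. \tag{2}
$$

Ref. [2] measured this law for $\tau<20$ s, with $\ell=\kappa/(U_0\tau)$ for lattice depth $U_0$ and a decay parameter $\kappa$. It attributed the decay to a phase that is proportional to the separation and differs between atoms, as in Eq. (1). We do not include noise common to all atoms.

We compare schemes at equal $\tau$ and equal numbers of held atoms, using the Fisher information per atom $F$ about $\theta$. After many runs $\nu$, the attainable uncertainty is $\delta g=\hbar/(md\tau\sqrt{\nu NF})$. Raman pulses are taken to be short and ideal, and the small sensitivity to $g$ acquired outside the hold is neglected.

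## Two Arms and Many Paths

In a two-arm interferometer, each atom occupies a specified pair of sites. Classical mixtures of such arrangements are also allowed. For all separations and all measurements, unentangled and entangled atoms respectively obey the known bounds [11,12]

$$
F\le F_{2}=\max_{n\ge1} n^2|c_n|^2,\qquad
F\le F_{2}^{\rm ent}=\max_{n\ge1}\frac{n^2|c_n|^2}{1-|c_n|^2}. \tag{3}
$$

These benchmarks are generous, since the devices of Refs. [2,3] lose a further half of their contrast to unclosed paths.

A spatially correlated cloud is described by its correlation function $G_n=\sum_j\rho_{j+n,j}$ at loading. A final pair of $\pi/2$ pulses separated by $T$ displaces the cloud by $2v_{\rm rec}T$, where $v_{\rm rec}$ is the recoil velocity. For a displacement $nd$, the transition probability is exactly

$$
\mathcal P=\tfrac12+\tfrac12\,{\rm Re}\!\left[G_nc_n\,e^{i(n\theta+\phi)}\right], \tag{4}
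$$

with $\phi$ the laser phase. The contrast is therefore $|G_nc_n|$, whatever the Wannier function or unloading ramp. This covers both interference and intraference at integer displacements. We do not address the noninteger peak shifts or the detection-time dependence reported in Ref. [5].

Each fringe in Eq. (4) has $F\le n^2|G_nc_n|^2\le F_2$. Observing many peaks one at a time thus gives no advantage over two ideal arms.

The full state holds more information. Define

$$
\sigma=f'/f,\qquad I=\langle\sigma^2\rangle,\qquad J=\langle\sigma'^2\rangle .
$$

Every strategy obeys $F\le I$, and a sufficiently wide coherent cloud approaches this value. This is the lattice version of the limit in Ref. [9]. Our first result is that, for every noise law considered here,

$$
I\ge 2F_2\qquad\text{and}\qquad I>F_2^{\rm ent}, \tag{5}
$$

and that the constant 2 cannot be increased. Unentangled atoms on a finite number of sites can therefore outperform every entangled two-arm interferometer.

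The size of the advantage depends on the noise. For Eq. (2), $I=1/[2\sinh^2(d/\ell)]$. When $\ell\gg d$, this gives $I/F_2\to e^2/2\approx3.69$ and $I/F_2^{\rm ent}\to3.09$.

## Multipulse Readout

Part of this gain needs only one more readout pulse. Load the coherent cloud directly into the lattice, without splitting it. After release, apply the Raman sequence

$$
\frac{\pi}{4}\ \xrightarrow{\ 2T\ }\ \frac{\pi}{2}\ \xrightarrow{\ T\ }\ \frac{\pi}{2},\qquad 2v_{\rm rec}T=nd, \tag{6}
$$

with the laser phases given in Methods. For real $G_kc_k$, the fringe and its information at $\theta=0$ are

$$
\mathcal P=\frac12+\frac{3G_nc_n\sin n\theta+G_{3n}c_{3n}\sin 3n\theta}{4\sqrt2},
\qquad
F=\frac98\,n^2\left(G_nc_n+G_{3n}c_{3n}\right)^2. \tag{7}
$$

The laser phases can move this operating point to any $\theta$. Two intraference peaks now add their slopes in a single measurement.

Take the exponential law, a wide cloud ($G_k\to1$) and $nd=0.8\ell$. Then $Fd^2/\ell^2=0.72\,(e^{-0.8}+e^{-2.4})^2\approx0.210$. This is 30% above the bound for arbitrarily entangled two-arm states.

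Longer trains combine all odd peaks. For the exponential law they approach

$$
F=\frac{8}{\pi^2}\,I, \tag{8}
$$

and no two-outcome measurement on individual unentangled atoms does better. Resolving the quasimomentum, as in Ref. [7], recovers the rest of $I$.

**Table I.** Information for the exponential law with $\ell\gg d$. The last three rows use unentangled atoms in a wide coherent cloud.

| Scheme | $Fd^2/\ell^2$ | $F/F_2$ |
|---|---|---|
| Two arms, unentangled, best separation | $e^{-2}\approx0.135$ | 1 |
| Any cloud, Raman pair of Eq. (4) | $\le e^{-2}$ | $\le1$ |
| Two arms, any entangled state | $\le0.162$ | $\le1.20$ |
| Three pulses, Eq. (6) | $0.210$ | 1.55 |
| Long Raman train | $4/\pi^2\approx0.405$ | 2.99 |
| Quasimomentum detection (ultimate limit) | $1/2$ | 3.69 |

## Finite Coherence Length

Now restrict each atom to $M$ consecutive sites. Let $F_M$ be the largest information of an unentangled atom, over all states and measurements. Let $F_M^{\rm ent}$ be the largest information per atom as $N\to\infty$, allowing any entanglement and noiseless ancillas. For fixed $f$ and $M\to\infty$, we find

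$$
F_M=I-\frac{\pi^2J}{M^2}+o(M^{-2}),\qquad
F_M^{\rm ent}=I-\frac{\pi^2(J-I^2)}{M^2}+o(M^{-2}). \tag{9}
$$

The first value is reached by quasimomentum detection of the sine state $\psi_j\propto\sin[\pi j/(M+1)]$ [13].

For narrow Gaussian noise $J\simeq I^2$. The first formula then reproduces $1/F_M\simeq1/I+\pi^2/M^2$ of Ref. [10], and the second shows that entanglement removes this penalty.

The exponential law behaves differently, because it has $J=I+\tfrac72I^2$. For $\ell\gg d$ and width $W=Md$, the leading fractional loss is $\tfrac74(\pi\ell/W)^2$ without entanglement and $\tfrac54(\pi\ell/W)^2$ with it. Entanglement recovers only two sevenths of the information lost by narrowing the cloud.

The three-pulse advantage survives at a finite coherence length $\xi$. For the Gaussian correlation $G_k=\exp[-2(kd/\xi)^2]$ used in Ref. [5], with $\xi=5\ell$ and $nd=0.8\ell$, Eq. (7) gives $Fd^2/\ell^2\approx0.169$. This still exceeds the entangled two-arm bound.

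As an illustration, Ref. [2] has $\kappa=160\ \mu{\rm m\,s}\,E_r$ and $d=0.47\ \mu$m, where $E_r$ is the recoil energy. At $U_0=7E_r$ and $\tau=5$ s, one finds $\ell=4.6\ \mu$m, $n=8$ and $T=0.54$ ms. The corresponding $\xi=23\ \mu$m is that of a flat-phase Gaussian packet with an rms size of $6\ \mu$m. It is about fifteen times the longest coherence length quoted in Ref. [5]. The cloud must also be dilute enough to avoid the mean-field dephasing observed in Ref. [3].

**Conclusions.** Under independent dephasing, spatial correlations raise the precision of a lattice interferometer above that of any two-arm device, entangled or not. The gain requires a readout that combines several interference peaks. For the measured exponential decay law, three Raman pulses suffice to pass the two-arm limit, and longer trains approach the best two-outcome readout. Equation (9) fixes how the ultimate limit is approached as the coherent region grows. These predictions have yet to be tested experimentally.

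## Methods

We use standard properties of Fisher information: convexity, additivity on product states, and monotonicity under parameter-independent processing. We also use the Cramér-Rao inequality, by which the information is at least the squared slope of any observable's mean divided by its variance.

**Interference fringe.** Let $x=pd/\hbar$ modulo $2\pi$, where $p$ is the momentum along the downward axis. The operator $e^{ix}$ translates by one site, so $G_n={\rm Tr}\,\rho\, e^{inx}$. The hold shifts $x$ by $\theta+\varepsilon$, giving

$$
{\rm Tr}\,\rho_\theta\, e^{inx}=G_nc_ne^{in\theta}. \tag{S1}
$$

The kinetic energy and any potential of period $d$ commute with $e^{ix}$. Unloading therefore preserves Eq. (S1), apart from the free-fall shift that the Raman chirp compensates.

A Raman pulse couples $|1,p\rangle$ to $|2,p+2mv_{\rm rec}\rangle$. In the short-pulse limit it rotates this pair independently of $p$. During a gap $T$, the pair precesses by $2v_{\rm rec}Tp/\hbar=nx$, plus a constant set by the laser phase.

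A train with integer displacements thus has a transition probability $R(x)$ that is a trigonometric polynomial. Its average follows from Eq. (S1). Two $\pi/2$ pulses give $R=[1+\cos(nx+\phi)]/2$, which proves Eq. (4). With $C=|G_nc_n|\le|c_n|$ and total fringe phase $\Phi$,

$$
F=\frac{(\partial_\theta\mathcal P)^2}{\mathcal P(1-\mathcal P)}
=\frac{n^2C^2\sin^2\Phi}{1-C^2\cos^2\Phi}\le n^2C^2 . \tag{S2}
$$

**Known bounds.** We recall the arguments of Refs. [9,11]. The output of any strategy can be generated by drawing $N$ samples of $\theta+\varepsilon$ and then applying operations that do not otherwise depend on $\theta$. Each sample carries information $I$, so $F\le I$.

An atom on two sites a distance $nd$ apart is a qubit rotating at rate $n$ with $\theta$. Its quantum Fisher information is $n^2$ times the squared transverse Bloch length, which is at most $|c_n|^2$. Additivity and convexity give the first bound in Eq. (3).

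For entangled atoms, absorb the phase of $c_n$ and write $|c_n|=\cos\alpha$. Apply the relative phase $\pm\alpha$ with probabilities $(1\pm n\theta\cot\alpha)/2$. This multiplies the coherence by $|c_n|(1+in\theta)$, reproducing the channel and its derivative at $\theta=0$. The random sign carries information $n^2\cot^2\alpha$. Summing over atoms gives the second bound, even if different atoms use different separations.

**Universal gap.** Let $f_n$ be the density of $n\varepsilon$ modulo $2\pi$, and let $I_n=\int f_n'^2/f_n$. Shifting $\varepsilon$ by $\theta$ shifts $n\varepsilon$ by $n\theta$, so monotonicity gives $I\ge n^2I_n$.

Expand $\sqrt{2\pi f_n(y)}=\sum_ka_ke^{iky}$, where $a_{-k}=a_k^*$ and $\sum_k|a_k|^2=1$. Put $s=\sum_{k\ge1}|a_k|^2$. Parseval's identity and the Cauchy-Schwarz inequality give

$$
I_n=4\sum_kk^2|a_k|^2\ge8s,\qquad
|c_n|=\Big|\sum_ka_ka_{k+1}^*\Big|\le2\sum_{k\ge0}|a_k||a_{k+1}|\le2\sqrt{s}. \tag{S3}
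$$

Hence $I\ge2n^2|c_n|^2$ for every $n$.

For sharpness, take $f=(1+2c\cos\varepsilon)/2\pi$ with $0<c<1/2$. Then $F_2=c^2$ and $I=1-\sqrt{1-4c^2}$, so $I/F_2\to2$ as $c\to0$.

The second inequality in Eq. (5) is a number-phase uncertainty relation [14]. Let $\zeta=n\varepsilon-\arg c_n$ for an $n$ with $c_n\ne0$. Integration by parts gives $\langle\sigma\sin\zeta\rangle=-n|c_n|$. Therefore

$$
n^2|c_n|^2\le I\langle\sin^2\zeta\rangle<I\left(1-\langle\cos\zeta\rangle^2\right)=I\left(1-|c_n|^2\right).
$$

The strict step holds because $\cos\zeta$ is not constant. The maximum in Eq. (3) is attained, since $c_n$ decays rapidly for smooth $f$. Thus $I>F_2^{\rm ent}$.

**Exponential law.** With $r=e^{-d/\ell}$, Eq. (2) corresponds to

$$
f=\frac{1-r^2}{2\pi(1-2r\cos\varepsilon+r^2)} .
$$

Define $u$ by $e^{iu}=(e^{i\varepsilon}-r)/(1-re^{i\varepsilon})$. Then

$$
\frac{du}{d\varepsilon}=2\pi f=\frac{1+r^2+2r\cos u}{1-r^2},\qquad \sigma=-\frac{2r\sin u}{1-r^2}. \tag{S4}
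$$

The angle $u$ is therefore uniformly distributed. Averaging over it gives

$$
I=\frac{2r^2}{(1-r^2)^2},\qquad J=\frac{2r^2[(1+r^2)^2+3r^2]}{(1-r^2)^4}=I+\tfrac72I^2 .
$$

With $t=nd/\ell$, the two-arm entries of Table I are $\max_t t^2e^{-2t}=e^{-2}$ and $\max_t t^2/(e^{2t}-1)\approx0.1619$. The latter maximum lies at the positive root $t\approx0.797$ of $t=1-e^{-2t}$.

**Three-pulse sequence.** Start from the Bloch vector $(0,0,1)$, which represents state $|1\rangle$. Apply rotations of $-\pi/4$, $\pi/2$ and $\pi/2$ about the $Y$ axis. Choose the laser phases so that the two gaps rotate about $Z$ by $2y$ and $y$, where $y=nx-\pi/2$.

After the first gap, the vector is $(-\cos2y,-\sin2y,1)/\sqrt2$. After the second pulse, it is $(1,-\sin2y,\cos2y)/\sqrt2$. After the second gap, its $X$ component is

$$
X=\frac{\cos y+\sin2y\sin y}{\sqrt2}=\frac{3\sin nx+\sin3nx}{2\sqrt2}. \tag{S5}
$$

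The last pulse gives $R=(1+X)/2$. Averaging with Eq. (S1) proves Eq. (7).

**Long pulse trains.** The Shinnar-Le Roux construction [15] takes polynomials $A,B$ of degree at most $Q$ with $|A|^2+|B|^2=1$ on the unit circle. It returns $Q+1$ equally spaced pulses with transition probability $|B(e^{ix})|^2$. Fejér-Riesz factorization of $R$ and $1-R$ then shows that every trigonometric polynomial $0\le R\le1$ of degree $Q$ can be realized. Choose

$$
R(x)=\frac12+\frac2\pi\sum_{k\ {\rm odd},\ 1\le k\le Q}\Big(1-\frac{k}{Q+1}\Big)\frac{\sin kx}{k}. \tag{S6}
$$

This lies in $[0,1]$ because it is the Fejér mean of a square wave. For real $G_kc_k$ and $\theta=0$,

$$
F=\frac{16}{\pi^2}\Big[\sum_{k\ {\rm odd},\ 1\le k\le Q}\Big(1-\frac{k}{Q+1}\Big)G_kc_k\Big]^2 .
$$

For $c_k=r^k$, let $G_k\to1$ and then $Q\to\infty$. The limit is $16r^2/[\pi^2(1-r^2)^2]=8I/\pi^2$.

Conversely, any single-atom state and two-outcome measurement give $\mathcal P=\langle R(\theta+\varepsilon)\rangle$ for some $0\le R\le1$. By Eq. (S4), $|\partial_\theta\mathcal P|=\sqrt{2I}\,|\langle R\sin u\rangle|$.

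At fixed $\mathcal P$, this is largest when $R$ is the indicator of an arc centered on $u=\pi/2$. Thus $|\langle R\sin u\rangle|\le\sin(\pi\mathcal P)/\pi$. Since $\sin^2\pi\mathcal P\le\sin\pi\mathcal P\le4\mathcal P(1-\mathcal P)$, we obtain $F\le8I/\pi^2$.

**Finite size: upper bounds.** We use the purification method [12,16]. On the environment space $L^2(d\varepsilon)$, let $\chi_j=e^{ij\varepsilon}\sqrt f$. The isometry $V|j\rangle=|j\rangle\chi_j$, followed by $e^{i\theta\hat\jmath}$, realizes Eq. (1). Here $\hat\jmath$ is the site operator.

For any self-adjoint $h$ on the environment, applying $e^{-i\theta h}$ leaves the atomic state unchanged. Define

$$
A_j=4\|(h-j)\chi_j\|^2,\qquad \beta_j=(\chi_j,(h-j)\chi_j).
$$

The total information is at most four times the squared norm of the derivative of the purified state. In that norm, single-atom terms are averages of $A_j$, and cross terms between atoms are averages of $\beta_j\beta_k$. Hence

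$$
F_M\le\max_jA_j,\qquad F_M^{\rm ent}\le\max_jA_j\quad\text{if all }\beta_j=0. \tag{S7}
$$

Fix $0<\lambda<\pi$. Choose a real, smooth, compactly supported $\varphi$ with $\varphi(t)=\lambda\tan\lambda t$ for $|t|\le1/2$. Put

$$
b(k)=\frac1M\,\varphi\!\left(\frac{k-(M+1)/2}{M}\right).
$$

Then $b$, $b'$ and $b''$ are uniformly of order $M^{-1}$, $M^{-2}$ and $M^{-3}$. On the sites $1\le j\le M$, we have $b'-b^2=\lambda^2/M^2$.

With $K=-i\partial_\varepsilon$ and a real smooth function $w(\varepsilon)$, take

$$
h=K+\tfrac12\left[w\,b(K)+b(K)\,w\right]. \tag{S8}
$$

For a smooth function $\eta$, Taylor's theorem in Fourier space gives

$$
b(K)\,e^{ij\varepsilon}\eta=e^{ij\varepsilon}\left[b(j)\eta+b'(j)K\eta\right]+O(M^{-3}),
$$

where the remainder has norm at most $\tfrac12\sup|b''|\,\|K^2\eta\|$. Apply this to $\eta=\sqrt f$ and $\eta=w\sqrt f$. Uniformly in $j$,

$$
(h-j)\chi_j=\Big\{b(j)w-\tfrac i2\big[\sigma+b'(j)(w\sigma+w')\big]\Big\}\chi_j+O(M^{-3}). \tag{S9}
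$$

Integration by parts gives

$$
\langle\sigma\rangle=\langle w\sigma+w'\rangle=0,\qquad \langle\sigma'\rangle=-I,\qquad \langle\sigma(w\sigma+w')\rangle=-\langle\sigma'w\rangle .
$$

Consequently,

$$
A_j=I+4b(j)^2\langle w^2\rangle-2b'(j)\langle\sigma'w\rangle+O(M^{-3}),\qquad
\beta_j=b(j)\langle w\rangle+O(M^{-3}). \tag{S10}
$$

For unentangled atoms, choose $w=\sigma'/2$. Then $A_j=I-J\lambda^2/M^2+O(M^{-3})$.

For entangled atoms, choose $w=(\sigma'+I)/2$, which has zero mean. Then $A_j=I-(J-I^2)\lambda^2/M^2+O(M^{-3})$ and $\beta_j=O(M^{-3})$.

To make $\beta_j$ vanish exactly, introduce $\tilde\chi_j=e^{ij\varepsilon}/(2\pi\sqrt f)$. These vectors have a common finite norm and satisfy $(\tilde\chi_j,\chi_k)=\delta_{jk}$. Subtract $\sum_{j=1}^M\beta_j|\tilde\chi_j\rangle\langle\tilde\chi_j|$ from $h$. This changes $h\chi_j$ by $-\beta_j\tilde\chi_j$, which cancels $\beta_j$ and alters $A_j$ by only $O(M^{-3})$.

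Insert both choices in Eq. (S7). Letting $M\to\infty$ and then $\lambda\to\pi$ proves both upper bounds in Eq. (9).

**Finite size: attainability.** Let $L=M+1$ and $\psi_j=\sqrt{2/L}\,\sin(\pi j/L)$. Its correlation function is even, vanishes for $|k|\ge L$, and equals

$$
G_k=\Big(1-\frac kL\Big)\cos\frac{\pi k}{L}+\frac1L\sin\frac{\pi k}{L}\cot\frac\pi L\qquad(0\le k\le L).
$$

With $v=\pi^2/M^2$, it follows that $G_k=1-vk^2/2+O(|k|^3/M^3)$ uniformly in $k$. Summing a Fourier series, we obtain for any fixed smooth periodic $\eta$

$$
(\psi,\eta(x)\psi)=\eta(0)+\tfrac v2\,\eta''(0)+O(M^{-3}). \tag{S11}
$$

Measure the observable $O=\sigma(x)$ after the hold, at $\theta=0$. Write $B_0=\langle\sigma\sigma''\rangle=-\langle\sigma'''\rangle$. By Eq. (S11), the slope $S$ of its mean and its second moment $D$ are

$$
S=-I-\tfrac v2B_0+O(M^{-3}),\qquad D=I+v(J+B_0)+O(M^{-3}). \tag{S12}
$$

Thus $F_M\ge S^2/D=I-vJ+O(M^{-3})$, which proves the first formula in Eq. (9). The same coefficient $J$ governs the loss of classical Fisher information under diffusion [17].

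For entangled atoms we use the theorem of Zhou and Jiang [18]. In our notation, it states that if the constraints $\beta_j=0$ can be met, then

$$
F_M^{\rm ent}=\min_{h:\ \beta_j=0}\ \max_jA_j ,
$$

where $h$ acts on the span of $\chi_1,\dots,\chi_M$. Compressing the operator constructed above to this span meets the constraints.

Take any admissible $h$, and set $\Psi=V\psi$ and $\dot\Psi=i(\hat\jmath-h)\Psi$. Then $4\|\dot\Psi\|^2\le\max_jA_j$ and $S=2\,{\rm Re}\,(O\Psi,\dot\Psi)$. The constraints imply $V^\dagger\dot\Psi=0$, so only the part of $O\Psi$ orthogonal to the range of $V$ contributes to $S$. The Cauchy-Schwarz inequality gives

$$
\max_jA_j\ge\frac{S^2}{D-\|V^\dagger O\Psi\|^2}. \tag{S13}
$$

Here $V^\dagger O\Psi=\Pi\bar\sigma(x)\psi$, where $\bar\sigma(x)=\langle\sigma(x+\varepsilon)\rangle$ and $\Pi$ projects onto the $M$ sites. Since $\bar\sigma(0)=0$ and $\bar\sigma'(0)=-I$, Eq. (S11) gives $\|\bar\sigma(x)\psi\|^2=vI^2+O(M^{-3})$.

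Translating $\psi$ by $k$ sites moves a squared norm $O(|k|^3/M^3)$ out of the window. The Fourier coefficients of $\bar\sigma$ decay rapidly, so $\|(1-\Pi)\bar\sigma(x)\psi\|^2=O(M^{-3})$. Therefore $\|V^\dagger O\Psi\|^2=vI^2+O(M^{-3})$.

Equations (S12) and (S13) now yield $F_M^{\rm ent}\ge I-v(J-I^2)+O(M^{-3})$. This matches the upper bound and completes the proof of Eq. (9).
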